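# Safe-Bayesian Regression without Compactness or Exponential Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\eta$-generalized posterior in a misspecified $d$-dimensional generalized linear model (GLM). De Heide et al. (2020) obtained the rate $d/n$ up to logarithmic factors, for small $\eta$, assuming a compact model, exponential tails and a correct regression function. For convex losses we prove the rate $d/n$, with no logarithm, for every $\eta>0$, every covariate distribution, unbounded parameter sets and polynomial tails. A wrong regression function costs an approximation term, which disappears in compact canonical models. Only the linear predictor of the target has to be bounded, and this assumption cannot be removed: in logistic regression with true log-odds at most $B$, the worst-case Hellinger risk has exact order $(d/n)\min\{B,\log(n/d)\}$. We also establish the central condition without compactness and without a correct regression function.

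## 1 INTRODUCTION

Bayesian inference with a wrong likelihood can overfit badly. A common remedy raises the likelihood to a power $\eta$, the *learning rate* (Grünwald, 2012; Grünwald and van Ommen, 2017). Grünwald and Mehta (2020) showed that the resulting posterior concentrates for $\eta<\bar\eta$ whenever the $\bar\eta$-*central condition* of van Erven et al. (2015) holds. De Heide, Kirichenko, Mehta and Grünwald (2020), HKMG from now on, verified this condition for GLMs with a compact model, exponential tails and a correct conditional mean. They deduced the rate $(d\log n)/n$ in a Hellinger-type metric, with one more logarithm for the excess risk.

Parts of this result can be improved in special settings. Audibert and Catoni (2010) obtain the rate $d/n$ for classes bounded in supremum norm; when only variances are finite, they use a modified posterior. Syring and Martin (2023) treat sub-exponential losses with small $\eta$, and Ho et al. (2021) treat heavy tails under Bernstein-type conditions. Khribch and Alquier (2024) remove the logarithm for $\eta<1$, for instance in logistic regression with a bounded fixed design. For maximum likelihood, the rate $d/n$ is known under Gaussian or similarly regular designs (Chardon et al., 2024; Lerasle and Roche, 2026).

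For arbitrary designs and unbounded models, the closest results keep a logarithm. The $\rho$-estimator of Baraud and Chen (2020) needs no boundedness or tail assumption. Its risk is of order $(d/n)\log(n/d)$ plus the squared Hellinger distance from the truth to the model, a term that does not vanish under misspecified noise. Chardon et al. (2026) show that the worst-case logistic log-likelihood ratio has order $d\log(en/d)$, and order $d$ for Gaussian designs.

Three questions remain. (1) Does the central condition require compactness or a correct mean? HKMG leave both points open. (2) Does generalized Bayes need the central condition, a small $\eta$, or a logarithm? (3) Can every boundedness assumption be dropped?

We show that the answer to all three is no.

- (a) For canonical links, the central condition survives the removal of both assumptions at once (Theorem 1).
- (b) If the target has a bounded linear predictor, the rate is $d/n$ for every $\eta$ and every design, on unbounded models and with polynomial tails. This is our main result (Theorem 2).
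- (c) In compact models, finite variance gives excess risk of order $d/n$ (Theorem 3).
- (d) Without a bound on the target, the rate $d/n$ is false even in well-specified logistic regression, and we determine the correct rate (Theorem 4).

Section 2 fixes the setting, Section 3 gives (a)–(c), and Section 4 gives (d). The proofs are in the appendix.

## 2 THE SETTING

Let $p_\theta(y)=\exp(\theta y-F(\theta)+r(y))$ be a non-degenerate natural exponential family, with mean $\mu(\theta)=F'(\theta)$ and loss $\ell_\theta(y)=F(\theta)-\theta y$. We encode the link by a continuously differentiable map $\vartheta$, with $\vartheta'>0$, from an open interval $T$ into the interior of the natural parameter space. The link is *canonical* if $\vartheta(t)=t$. The parameter set $\mathcal B\subseteq\mathbb R^d$ is convex, and $\langle\beta,x\rangle\in T$ for all $\beta\in\mathcal B$ and all covariates $x\in\mathcal X$.

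We say that *the loss is convex* if $t\mapsto\ell_{\vartheta(t)}(Y)$ is almost surely convex. This covers all canonical links, probit regression, and gamma and negative binomial regression with the log link.

The data $Z_i=(X_i,Y_i)$, $i\le n$, are i.i.d. with law $P$. Fix a target $\beta^\circ\in\mathcal B$ and put $\theta^\circ=\vartheta(\langle\beta^\circ,X\rangle)$ and $\xi=Y-\mu(\theta^\circ)$. The excess loss, its sum and the excess risk are
$$L_\beta=\ell_{\vartheta(\langle\beta,X\rangle)}(Y)-\ell_{\theta^\circ}(Y),\qquad S_n(\beta)=\sum_{i=1}^nL_\beta(Z_i),\qquad R(\beta)=\mathbf E L_\beta .$$
The error of the target as a regression function is
$$\delta^2=\mathbf E\big(\mathbf E[Y\mid X]-\mu(\theta^\circ)\big)^2 .$$
The $\bar\eta$-central condition states that $\mathbf E e^{-\bar\eta L_\beta}\le1$ for all $\beta\in\mathcal B$.

For a prior with Lebesgue density $\pi_0$ on $\mathcal B$, the generalized posterior $\Pi_n$ has density proportional to $e^{-\eta S_n}\pi_0$. Its information complexity is $\mathrm{IC}_{n,\eta}=\mathbf E_{\Pi_n}S_n/n+\mathrm{KL}(\Pi_n\|\Pi_0)/(\eta n)$. We let $\kappa\ge0$ be any number such that
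$$\pi_0(\beta)\le e^{\kappa}\,\pi_0\big((\beta+\beta^\circ)/2\big)\qquad\text{for all }\beta\in\mathcal B .$$
One can take $\kappa=0$ for a uniform prior, $\kappa=\lambda\|\beta^\circ\|_1/2$ for the lasso prior $\pi_0\propto e^{-\lambda\|\beta\|_1}$, and $\kappa=\frac12\log(\sup\pi_0/\pi_0(\beta^\circ))$ for any log-concave prior. For an arbitrary prior one can take $\kappa=\log(\sup\pi_0/\inf\pi_0)$.

### 2.1 The Assumptions

In this notation, the three conditions of HKMG read as follows.

- **(C1)** All $\langle\beta,x\rangle$, for $\beta\in\mathcal B$ and $x\in\mathcal X$, lie in a compact interval $I\subset T$.
- **(C2)** $\sup_x\mathbf E[e^{a|Y|}\mid X=x]<\infty$ for some $a>0$.
- **(C3)** $\delta=0$.

Our assumptions involve the largest gain in log-likelihood that one observation can offer,
$$G=\sup_{\theta\in\vartheta(T)}\{\ell_{\theta^\circ}(Y)-\ell_\theta(Y)\}\ge0 .$$

- **(A)** $\langle\beta^\circ,x\rangle$ lies in a compact interval $I\subset T$ for all $x\in\mathcal X$.
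- **(B)** $M:=\int_0^\infty\sup_xP(G>s\mid X=x)^{1/2}\,ds<\infty$.
- **(B′)** $\sup_x\mathbf E[e^{aG}\mid X=x]\le2$ for some $a>0$.

Assumption (A) restricts only the target, not the model or the covariates. Assumption (B) holds if $G$ has a bounded conditional moment of some order $p>2$. Under (A), it is automatic for binary responses, and for Poisson regression it suffices that $Y$ has such a moment. Under (C1) we may shrink $T$ so that $G\le C(1+|Y|)$. Hence (C1) and (C2) imply (A) and (B′), and (B′) implies (B).

### 2.2 The Metric

Write $m(u)=\min\{1,u^2\}$. We measure the error of $\beta$ by
$$\Delta(\beta)=\mathbf E\,m(\langle\beta-\beta^\circ,X\rangle).$$
Let $H(\beta)=\mathbf E\big[1-\int\sqrt{p_{\vartheta(\langle\beta,X\rangle)}\,p_{\theta^\circ}}\big]$ be the average squared Hellinger distance. Under (A), $H$ and $\Delta$ agree up to constant factors. Indeed, the integrand of $H$ is at most one, is quadratic near $\theta^\circ$, and increases away from $\theta^\circ$.

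## 3 GENERALIZED GLM BAYES

### 3.1 Central Condition

**Theorem 1.** *Assume (A).*

*(i) Consider a univariate family: $X\equiv1$, the link is canonical, $\mathcal B=T$ and $\delta=0$. The central condition holds for some $\bar\eta>0$ if and only if $\mathbf Ee^{aG}<\infty$ for some $a>0$.*

*(ii) For any link, if $\delta=0$ and (B′) holds, then the central condition holds for some $\bar\eta>0$ depending only on $F,\vartheta,I,a$.*

*(iii) Let the link be canonical, let $\mathcal X$ be bounded, and let $\beta^\circ$ minimize the risk over $\mathcal B$. If $\mathbf Ee^{aG}<\infty$ for some $a>0$, then the central condition holds for some $\bar\eta>0$, which may depend on $P$.*

Part (i) replaces the compactness assumption in Theorem 2(ii) of HKMG by a necessary and sufficient condition. Part (iii) needs neither (C1) nor (C3). For example, logistic regression over $\mathbb R^d$ satisfies the central condition for every $P$ that has bounded covariates and a risk minimizer.

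Part (iii) does not extend to all links. Take the Gaussian family with mean $e^{\beta x}$, let $X=\pm1$ with equal probability, and let $Y\equiv3$. The risk has two minimizers, the solutions of $2\cosh\beta=3$. By strict Jensen, the central condition fails for every $\bar\eta$.

### 3.2 Rates for Unbounded Models

**Theorem 2 (main result).** *Assume (A) and (B). There are constants $c,C>0$, depending only on $F,\vartheta,I,M$, such that the following hold for all $n$, $d$, $\mathcal B$ and all covariate distributions.*

*(i) The variable $U_n=\sup_{\beta\in\mathcal B}\{c\,n\Delta(\beta)-S_n(\beta)\}$ satisfies $\mathbf EU_n\le C(d+n\delta^2)$.*

*(ii) For every prior and every $\eta>0$, we have $c\,\mathbf E\,\mathbf E_{\Pi_n}\Delta\le C(\delta^2+d/n)+\mathbf E\,\mathrm{IC}_{n,\eta}$. If the loss is convex, then*
$$\mathbf E\,\mathbf E_{\Pi_n}\Delta\le C\Big(\delta^2+\frac dn+\frac{d+\kappa}{\eta n}\Big).\tag{1}$$

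*(iii) Under (B′), with constants depending also on $a$, we have $P\big(U_n>C(d+n\delta^2+t)\big)\le e^{-t}$ for all $t>0$. If the loss is convex, then with probability at least $1-2e^{-t}$ over the sample and $\beta\sim\Pi_n$,*
$$\Delta(\beta)\le C\Big(\delta^2+\frac{d+t}n+\frac{d+\kappa+t}{\eta n}\Big).$$

When $\delta=0$, bound (1) is the minimax rate $d/n$ for fixed $\eta$ and $\kappa=O(d)$. By Theorem 1(i), it holds in cases where the central condition fails for every $\bar\eta$. It also holds for any data-driven learning rate that is at least $\eta$, such as the SafeBayes choice from a finite grid. Part (i) applies to maximum likelihood too, for any link.

In particular, standard Bayes ($\eta=1$) succeeds once $n$ is a large multiple of $d+\kappa$, whatever the design. This is consistent with the failure in Example 1 of HKMG, where $d>n$.

For least squares, (i) and (ii) need neither (A) nor (B); a bounded conditional variance is enough (Appendix C.3).

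The proof rests on writing $e^{-n\Delta}$, up to constants in the exponent, as a mixture of Gaussian kernels. Their precision matrices are Gram matrices of a Poisson sample from the design. Given such a matrix, observations of small leverage can be treated almost linearly. There are only $O(d)$ observations of large leverage, so counting their sign patterns costs $O(d)$ instead of $d\log(n/d)$.

### 3.3 Excess Risk for Compact Models

Under (C1), the approximation term disappears for canonical links, and two moments suffice.

**Theorem 3.** *Assume (C1) and $\mathbf E[Y^2\mid X]\le\sigma^2$. Suppose that either $\delta=0$, or the link is canonical and $\beta^\circ$ minimizes the risk over $\mathcal B$. Then for all $\eta>0$, with $C$ depending only on $F,\vartheta,I$,*
$$\mathbf E\,\mathbf E_{\Pi_n}R\le C\Big(\frac{(1+\sigma^2)d}{n}+\frac{d+\kappa}{\eta n}\Big).$$

This covers the setting of HKMG, for regular links and convex $\mathcal B$ as in Section 2, including non-convex losses. It removes both logarithms, the exponential tails and the restriction on $\eta$.

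## 4 LIMITS OF THE RESULTS

### 4.1 Unbounded Targets

One would like (1) to hold without (A), at least for well-specified models. It does not.

**Theorem 4.** *Consider well-specified logistic regression with $|\langle\beta^\circ,X\rangle|\le B$, where $1\le B\le\infty$. Let $n\ge3d$ and $B_n=\min\{B,\log(n/d)\}$. There are universal constants $c,C>0$ such that the following hold.*

*(i) For every design, every prior and every $\eta>0$,*
$$\mathbf E\,\mathbf E_{\Pi_n}H\le C\Big(\frac{dB_n}{n}+\frac{d+\kappa}{\eta n}\Big).$$

*(ii) If $d\ge3$, there is such a problem, with the uniform prior on a compact convex $\mathcal B$, for which $\mathbf E\,\mathbf E_{\Pi_n}H\ge c\,dB_n/n$ for all $\eta>0$.*

Well-specified models satisfy the central condition with $\bar\eta=1$. So that condition alone cannot remove the logarithm, however $\eta$ is chosen.

The proof of (i) also shows, for every fixed design, that $\sup_\beta(-S_n(\beta))\le C(dB_n+t)$ with probability at least $1-e^{-t}$. For large $B$ this is the worst-case bound of Chardon et al. (2026). For bounded $B$ it is the Wilks scale $d+t$, with no assumption on the design.

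### 4.2 Tails and Means

**Example 1 (the moment exponent 2 is sharp).** Take the Gaussian family with $X\equiv1$, $T=(-2,2)$, $\beta^\circ=0$ and the uniform prior on $[-1,1]$. For $1<p<2$, let $Y=\pm n$ with probability $n^{-p}/2$ each, and $Y=0$ otherwise. Then $\mathbf E|Y|^p=1$ and $G\le2|Y|$. With probability at least $n^{1-p}/e$, exactly one response is nonzero. The posterior density is then monotone and gives mass at least $1/4$ to $\{|\beta|\ge1/2\}$. So the risk is at least $n^{1-p}/(16e)$ for every $\eta$, which is much larger than $1/n$.

**Example 2 (the term $\delta^2$ is needed in (1)).** Take least squares with $d=1$ and a standard normal prior. Let $(X,Y)=(2n-1,-1)$ with probability $1/(2n)$, and $(X,Y)=(1,1)$ otherwise. The risk minimizer is $\beta^\circ=0$. With probability at least $1/2$ all observations equal $(1,1)$, and then $\Pi_n(\beta\ge1/2)\ge1/2$ whenever $\eta n\ge1$. So $\mathbf E\,\mathbf E_{\Pi_n}\Delta\ge1/16$.

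## 5 FUTURE WORK

Assumption (B) is slightly stronger than a second moment. We do not know whether a second moment suffices in Theorem 2, as it does in Theorem 3. We determined the optimal dependence on $I$ only for logistic regression. Finally, for non-convex losses on unbounded models, and for priors with poles such as the horseshoe, our bound still contains the information complexity.

## References

- Audibert, J.-Y. and Catoni, O. (2010). Linear regression through PAC-Bayesian truncation. arXiv:1010.0072.
- Baraud, Y. and Chen, J. (2020). Robust estimation of a regression function in exponential families. arXiv:2011.01657.
- Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization*. Springer.
- Catoni, O. (2007). *PAC-Bayesian Supervised Classification*. IMS.
- Chardon, H., Lerasle, M. and Mourtada, J. (2024). Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.
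- Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
- van Erven, T., Grünwald, P., Mehta, N., Reid, M. and Williamson, R. (2015). Fast rates in statistical and online learning. *JMLR* 16.
- Grünwald, P. (2012). The safe Bayesian. *ALT*.
- Grünwald, P. and Mehta, N. (2020). Fast rates for general unbounded loss functions: from ERM to generalized Bayes. *JMLR* 21.
- Grünwald, P. and van Ommen, T. (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. *Bayesian Analysis* 12.
- de Heide, R., Kirichenko, A., Mehta, N. and Grünwald, P. (2020). Safe-Bayesian generalized linear regression. *AISTATS*; arXiv:1910.09227.
- Ho, L. S. T., Nguyen, B. T., Dinh, V. and Nguyen, D. (2021). Posterior concentration and fast convergence rates for generalized Bayesian learning. arXiv:2111.10243.
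- Khribch, E. M. and Alquier, P. (2024). Convergence of statistical estimators via mutual information bounds. arXiv:2412.18539.
- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
- Lerasle, M. and Roche, A. (2026). Finite sample behavior of the maximum likelihood estimator in the Poisson model under Gaussian design. arXiv:2609.34757.
- Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.
- Mourtada, J., Vaškevičius, T. and Zhivotovskiy, N. (2021). Distribution-free robust linear regression. *Mathematical Statistics and Learning* 4.
- Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2024). Refined risk bounds for unbounded losses via transductive priors. arXiv:2410.21621.
- Syring, N. and Martin, R. (2023). Gibbs posterior concentration rates under sub-exponential type losses. *Bernoulli* 29.
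- van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.

## A OUTLINE

Appendix B proves a logarithm-free inequality for clipped linear functions. Appendix C proves Theorems 1–3, and Appendix D proves Theorem 4.

Several ingredients are borrowed. Penalized suprema of this kind are the offset processes of Liang et al. (2015). Gaussian smoothing and the comparison of two temperatures come from Catoni (2004, 2007). Leverage scores are used for distribution-free least squares by Mourtada et al. (2021), and design-dependent Gaussian priors by Qian et al. (2024). The layer decomposition in Lemma 3 follows the classical multiplier inequality (van der Vaart and Wellner, 1996, Lemma 2.9.1). We also do not claim the idea of bounding a Shtarkov sum by counting the cells of a hyperplane arrangement; by itself it gives the $d\log(en/d)$ bound found in Chardon et al. (2026).

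Throughout, $v=\beta-\beta^\circ$, $u=\langle v,X\rangle$ and $u_i=\langle v,X_i\rangle$. The $\epsilon_i$ are independent uniform signs. The constants $c,C$ may change from line to line.

## B CLIPPED LINEAR FUNCTIONS

### B.1 Three Standard Facts

For a positive definite matrix $A$, let $\tau(x)=x^\top A^{-1}x$ and $V\sim N(0,A^{-1})$.

**Smoothing.** If $|\phi_i''|\le k_i$ and $0<\gamma\le1$, then
$$\sup_v\exp\Big(\sum_i\phi_i(\langle v,x_i\rangle)-\tfrac12v^\top Av\Big)\le\gamma^{-d/2}\,\mathbf E_V\exp\sum_i\Big(\phi_i(\langle V,x_i\rangle)+\tfrac12\gamma k_i\tau(x_i)\Big).\tag{2}$$
To see this, let $Q=N(v,\gamma A^{-1})$. By Taylor's formula, the $Q$-mean of $\phi_i(\langle\cdot,x_i\rangle)$ is at least $\phi_i(\langle v,x_i\rangle)-\gamma k_i\tau(x_i)/2$. Also $\mathrm{KL}(Q\|N(0,A^{-1}))\le\frac12v^\top Av+\frac d2\log(1/\gamma)$. Now apply the Donsker–Varadhan inequality.

**Counting.** Given $k$ affine functions $f_1,\dots,f_k$ on $\mathbb R^d$, Sauer's lemma bounds the number of patterns $(\mathbf 1\{f_l(v)>0\})_{l\le k}$ by
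$$\sum_{j\le d}\binom kj\le\gamma^{-d}(1+\gamma)^k\qquad(0<\gamma\le1).\tag{3}$$

**Symmetrization and contraction.** Let $f_v(z)=\varphi_z(g_v(z))$ be integrable, where each $\varphi_z$ is 1-Lipschitz and vanishes at $0$. For nonrandom $J$ and convex nondecreasing $\Phi$,
$$\mathbf E\Phi\Big(\sup_v\Big\{\sum_i\big(\mathbf Ef_v-f_v(Z_i)\big)-2J(v)\Big\}\Big)\le\mathbf E\Phi\Big(2\sup_v\Big\{\sum_i\epsilon_ig_v(Z_i)-J(v)\Big\}\Big).\tag{4}$$
This is the usual symmetrization followed by the coordinatewise contraction in the proof of Theorem 4.12 of Ledoux and Talagrand (1991).

### B.2 A Gaussian Mixture

**Lemma 1.** *Let $\nu$ be a finite measure on $\mathbb R^d$, let $\mathcal P$ be a Poisson process with intensity $\nu$, and let $\varepsilon>0$. Put $A=\varepsilon\,\mathrm{Id}+\sum_{x\in\mathcal P}xx^\top$. Given $A$, draw $V\sim N(0,A^{-1})$ and set $w(x)=\min\{1,\tau(x)\}+m(\langle V,x\rangle)$. Then*
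$$\exp\Big(-\frac\varepsilon2|v|^2-\int m(\langle v,x\rangle)\,d\nu\Big)\le\mathbf Ee^{-v^\top Av/2}\qquad(v\in\mathbb R^d),\tag{5}$$
$$\mathbf E\exp\Big(s\int w\,d\nu\Big)\le e^{14sd}\qquad(0\le s\le1/14).\tag{6}$$

*Proof.* Let $\chi(u)=1-e^{-u^2/2}$, so that $m/3\le\chi\le m$, and let $\Psi(v)=\int\chi(\langle v,x\rangle)\,d\nu$. The Laplace functional of $\mathcal P$ gives $\mathbf Ee^{-v^\top Av/2}=e^{-\varepsilon|v|^2/2-\Psi(v)}$, which implies (5).

Fix $p\in(0,1]$. Keep each point of $\mathcal P$ with probability $p$, and form $A'$ from the kept points in the same way as $A$. A determinant is affine in the coefficient of each rank-one summand. Hence
$$\mathbf E[\det A'\mid\mathcal P]=\det\Big(\varepsilon\,\mathrm{Id}+p\sum_{x\in\mathcal P}xx^\top\Big)\ge p^d\det A .$$
Since $\det A'\le\det A$, it follows that $\mathbf E[\sqrt{\det A'}\mid\mathcal P]\ge p^d\sqrt{\det A}$.

The discarded points form a Poisson process of intensity $(1-p)\nu$ that is independent of $A'$. Therefore
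$$p^d\,\mathbf Ee^{(1-p)\Psi(V)}\le\int\mathbf E\Big[\frac{\sqrt{\det A'}}{(2\pi)^{d/2}}e^{-v^\top A'v/2}\Big]\,\mathbf E\big[e^{-v^\top(A-A')v/2}\big]\,e^{(1-p)\Psi(v)}\,dv=1,$$
because the last two factors cancel.

Finally, $\mathbf E[\chi(\langle V,x\rangle)\mid A]=1-(1+\tau(x))^{-1/2}\ge\frac14\min\{1,\tau(x)\}$. So $\int w\,d\nu\le4\mathbf E[\Psi(V)\mid A]+3\Psi(V)$. By convexity, the left side of (6) is at most $\mathbf Ee^{7s\Psi(V)}\le(1-7s)^{-d}\le e^{14sd}$. ∎

### B.3 The Key Inequality

**Lemma 2.** *Let $(X_i,W_i)$ be i.i.d., with $W\in\{0\}\cup[1,\infty)$. Let $0<\gamma\le1$, suppose that $\mathbf E[W^2e^{2\gamma W}\mid X]\le K$ for some $K>0$, and let $N\ge21n\gamma^2K$. Then*
$$\mathbf E\exp\sup_v\Big\{\gamma\sum_i\epsilon_iW_i\tanh u_i-N\,\mathbf E\,m(u)\Big\}\le\gamma^{-5d/2}\exp\big(21\,dn\gamma^2K/N\big).$$

*Proof.* By monotone convergence we may subtract $\varepsilon|v|^2/2$ inside the supremum. Take $\nu=NP_X$ in Lemma 1, with $(A,V)$ independent of the data and the signs. By (5), it suffices to bound
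$$\mathbf E\sup_v\exp\Big(\gamma\sum_i\epsilon_iW_i\tanh u_i-\tfrac12v^\top Av\Big).\tag{7}$$
Condition on $A$ and on all $(X_i,W_i)$. Let $J=\{i:\tau(X_i)>1,\ W_i>0\}$ and $J'=\{i:\tau(X_i)\le1\}$. The supremum is at most the product of two suprema: one for the terms in $J$, and one for the terms in $J'$ together with the quadratic penalty. These involve disjoint sets of signs, so they are independent.

*Large leverage.* If $\zeta$ has density $\frac12\cosh^{-2}$, then $\tanh u=\mathbf E_\zeta[2\cdot\mathbf 1\{u>\zeta\}-1]$. Apply Jensen's inequality in $\zeta$, and bound the supremum by the sum over patterns. By (3) with $\gamma^2$ in place of $\gamma$, the first factor has $\epsilon$-expectation at most
$$\gamma^{-2d}\prod_{i\in J}e^{\gamma^2}\cosh(\gamma W_i).$$

*Small leverage.* Apply (2) with $\phi_i=\gamma\epsilon_iW_i\tanh$ and $k_i=\gamma W_i$. The second factor has $\epsilon$-expectation at most
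$$\gamma^{-d/2}\,\mathbf E_V\prod_{i\in J'}e^{\gamma^2W_i\tau(X_i)/2}\cosh\big(\gamma W_i\tanh\langle V,X_i\rangle\big).$$

Write $e^{a_i}$ for the factor contributed by observation $i$, with $a_i=0$ outside $J\cup J'$. We have $\log\cosh x\le\min\{|x|,x^2/2\}$, $\tanh^2\le m$ and $W\le W^2$. So in every case
$$0\le a_i\le\min\big\{2\gamma W_i,\ \tfrac32\gamma^2W_i^2\,w(X_i)\big\}.$$
Hence $e^{a_i}\le1+\frac32\gamma^2W_i^2e^{2\gamma W_i}w(X_i)$. Given $(A,V)$ the observations are i.i.d., so (7) is at most $\gamma^{-5d/2}\,\mathbf E\exp(s\int w\,d\nu)$ with $s=3n\gamma^2K/(2N)\le1/14$. Now apply (6). ∎

**Lemma 3.** *Let $\psi_z:\mathbb R\to\mathbb R$ satisfy $\psi_z(0)=0$ and $|\psi_z(u)-\psi_z(u')|\le W(z)|\tanh u-\tanh u'|$, where $W\ge1$. For $\lambda>0$ put*
$$D_n=\sup_v\Big\{\sum_i\big(\mathbf E\psi_Z(u)-\psi_{Z_i}(u_i)\big)-2\lambda n\,\mathbf E\,m(u)\Big\}.$$

*(i) If $P(W>s\mid X)\le q(s)\le1$ and $M_0=\int_0^\infty\sqrt q<\infty$, then $\mathbf ED_n\le Cd$, with $C$ depending only on $\lambda$ and an upper bound on $M_0$.*

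*(ii) If $\mathbf E[e^{aW}\mid X]\le K_0$, then $\mathbf Ee^{cD_n}\le e^{Cd}$, with $c,C$ depending only on $\lambda,a,K_0$.*

*Proof.* By (4), we may replace $D_n$ by $2\sup_v\{\sum_i\epsilon_iW_i\tanh u_i-\lambda n\mathbf Em(u)\}$. For (ii), apply Lemma 2 with $N=\gamma\lambda n$ and $\gamma$ a sufficiently small constant.

For (i), write $W=\int_0^\infty\mathbf 1\{W>s\}\,ds$ and $\lambda=\int_0^\infty\lambda_s\,ds$, where $\lambda_s=\lambda\sqrt{q(s)}/M_0$. The supremum is at most $\int_0^\infty D^s\,ds$, where
$$D^s=\sup_v\Big\{\sum_i\epsilon_i\mathbf 1\{W_i>s\}\tanh u_i-\lambda_sn\,\mathbf E\,m(u)\Big\}.$$
If $q(s)=0$, then $D^s=0$ almost surely. Otherwise, put $\rho_s=21e^2M_0\sqrt{q(s)}/\lambda$. Apply Lemma 2 with $\gamma=\min\{1,1/\rho_s\}$, $K=e^2q(s)$ and $N=\gamma\lambda_sn$. By Jensen's inequality,
$$\mathbf ED^s\le\frac{5d}{2\gamma}\log\frac1\gamma+d\rho_s=d\rho_s\big(1+\tfrac52\log_+\rho_s\big).$$
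Since $\rho_s\le21e^2M_0/\lambda$ and $\int\rho_s\,ds=21e^2M_0^2/\lambda$, the claim follows. ∎

## C PROOFS FOR SECTION 3

Let $D(\theta,\theta')=F(\theta')-F(\theta)-\mu(\theta)(\theta'-\theta)$, so that
$$\ell_\theta(Y)-\ell_{\theta^\circ}(Y)=D(\theta^\circ,\theta)-\xi(\theta-\theta^\circ).\tag{8}$$
On compact subsets of $\vartheta(T)$, $D(\theta,\theta')$ is comparable to $(\theta-\theta')^2$. Under (A), taking $\theta=\theta^\circ\pm\varepsilon$ in (8) with a small constant $\varepsilon$ gives $|\xi|\le C(1+G)$.

### C.1 Two Lemmas

**Lemma 4 (a bounded minorant).** *Assume (A) and $\mathbf E[G\mid X]\le M$. There are functions $\psi_z$ as in Lemma 3, with $W=C(1+G)$, such that for all $\beta\in\mathcal B$,*
$$L_\beta\ge\psi_Z(u)\qquad\text{and}\qquad\mathbf E\psi_Z(u)\ge c\,\Delta(\beta)-C\delta^2 .$$
*The constants depend only on $F,\vartheta,I,M$.*

*Proof.* Write $\vartheta(T)=(\theta_-,\theta_+)$ and $\vartheta(I)=[\underline\theta,\bar\theta]$. For $b_+\in(\bar\theta,\theta_+)$ define
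$$G_+=\sup_{b_+\le\theta<\theta_+}\{\ell_{b_+}(Y)-\ell_\theta(Y)\}\ge0 .$$
The loss is convex in $\theta$. So if $G_+>0$, then $\ell_{b_+}(Y)\le\ell_{\theta^\circ}(Y)$, and therefore $G_+\le G$. If $\theta_+<\infty$, convexity also gives $G_+\le(\theta_+-b_+)(Y-\mu(b_+))_+\le(\theta_+-b_+)|\xi|$.

Now let $b_+\uparrow\theta_+$. The positive quantity $D(\bar\theta,b_+)$ increases. If $\theta_+=\infty$, it tends to infinity while $\mathbf E[G_+\mid X]\le M$. If $\theta_+<\infty$, then $\mathbf E[G_+\mid X]\to0$ uniformly. In both cases we can fix $b_+$ so that
$$\mathbf E[G_+\mid X]\le\tfrac12D(\bar\theta,b_+)\le\tfrac12D(\theta^\circ,b_+).$$
Choose $b_-\in(\theta_-,\underline\theta)$ and $G_-$ symmetrically.

For $u\in\mathbb R$, project $\langle\beta^\circ,X\rangle+u$ onto $\vartheta^{-1}([b_-,b_+])$, and let $\tilde\theta$ be the image of the result under $\vartheta$. With $\pm$ denoting the sign of $u$, put
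$$\psi_Z(u)=D(\theta^\circ,\tilde\theta)\Big(1-\frac{G_\pm}{D(\theta^\circ,b_\pm)}\Big)-\xi(\tilde\theta-\theta^\circ).$$
If the projection does nothing, then $L_\beta\ge\psi_Z(u)$ by (8). Otherwise $\tilde\theta=b_\pm$, and $\psi_Z(u)=\ell_{b_\pm}(Y)-\ell_{\theta^\circ}(Y)-G_\pm\le L_\beta$.

The function $\psi_Z$ vanishes at $0$ and is $C(1+G)$-Lipschitz. It is constant on each side of a fixed bounded interval. It is therefore $C(1+G)$-Lipschitz as a function of $\tanh u$. Finally,
$$\mathbf E[\psi_Z(u)\mid X]\ge\tfrac12D(\theta^\circ,\tilde\theta)-\mathbf E[\xi\mid X](\tilde\theta-\theta^\circ)\ge c(\tilde\theta-\theta^\circ)^2-C\,\mathbf E[\xi\mid X]^2,$$
and $(\tilde\theta-\theta^\circ)^2\ge c\,m(u)$. ∎

**Lemma 5 (training loss of the posterior).** *Let $\beta_j=\beta^\circ+2^{-j}(\beta-\beta^\circ)$ for an integer $j\ge1$. If $S_n$ is bounded below and $S_n(\beta_j)\le S_n(\beta)/2+K$ for all $\beta\in\mathcal B$, then*
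$$\mathbf E_{\Pi_n}e^{\eta S_n/2}\le\exp\big(j(d\log2+\kappa)+\eta K\big).$$
*For a convex loss this applies with $j=1$ and $K=0$, so that $\mathbf E_{\Pi_n}S_n\le2(d+\kappa)/\eta$.*

*Proof.* Let $\mathcal Z(\eta)=\int_{\mathcal B}e^{-\eta S_n}\pi_0$. The left side equals $\mathcal Z(\eta/2)/\mathcal Z(\eta)$. The map $\beta\mapsto\beta_j$ sends $\mathcal B$ into itself, so
$$\mathcal Z(\eta)\ge2^{-jd}\int_{\mathcal B}e^{-\eta S_n(\beta_j)}\pi_0(\beta_j)\,d\beta\ge2^{-jd}e^{-j\kappa-\eta K}\mathcal Z(\eta/2).$$
The last claim uses $S_n(\beta^\circ)=0$ and Jensen's inequality. ∎

### C.2 Proof of Theorem 1

*Part (ii).* Use Lemma 4, the inequality $e^{-x}\le1-x+x^2e^{|x|}$, and $\psi_Z(u)^2\le W^2m(u)$. For small $\eta$ we get
$$\mathbf Ee^{-\eta L_\beta}\le\mathbf Ee^{-\eta\psi_Z(u)}\le1-c\eta\Delta(\beta)+C\eta^2\Delta(\beta)\le1 .$$

*Part (i).* Sufficiency follows from (ii). Conversely, the central condition gives $P(-L_\beta>s)\le e^{-\bar\eta s}$ for each $\beta$. For $\beta>\beta^\circ$ these events have the form $\{Y>y_\beta\}$. They are nested, so their union also has probability at most $e^{-\bar\eta s}$. The same holds for $\beta<\beta^\circ$. Hence $P(G>s)\le2e^{-\bar\eta s}$.

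*Part (iii).* Write $L_v$ for $L_{\beta^\circ+v}$, and let $\|v\|^2=\mathbf Eu^2$. Since $X$ is bounded and lies almost surely in the range of $\mathbf EXX^\top$, we have $|u|\le C\|v\|$ almost surely. So for some $r>0$, all linear predictors with $\|v\|\le r$ lie in one compact subset of $T$.

Optimality of $\beta^\circ$ along segments gives $\mathbf E\xi u\le0$. By (8), for $\|v\|\le r$ we have $\mathbf EL_v\ge c\|v\|^2$ and $|L_v|\le C(1+G)\|v\|$. As in (ii), there is $\eta_0>0$ such that
$$\mathbf Ee^{-\eta L_v}\le1-c\eta\|v\|^2/2\qquad(\|v\|\le r,\ \eta\le\eta_0).\tag{9}$$

Now let $v=sv'$ with $\|v'\|=r$ and $s>1$. Convexity gives $L_v\ge sL_{v'}$, and always $L_v\ge-G$. If $s\eta\le\eta_0$, then $\mathbf Ee^{-\eta L_v}\le1$ by (9). If $s\eta>\eta_0$, considering the two signs of $L_{v'}$ shows that
$$e^{-\eta L_v}\le e^{-\eta_0L_{v'}}+e^{\eta G}-1 .$$
The expectation of the right side is at most $1-c\eta_0r^2/2+(\mathbf Ee^{\eta G}-1)$. This is at most one for all small $\eta$, uniformly in $v$. ∎

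### C.3 Proof of Theorem 2

Assumption (B) gives $\mathbf E[G\mid X]\le M$. Let $c_1$ be the constant $c$ of Lemma 4, and define $U_n$ with $c=c_1/2$. Then
$$U_n\le Cn\delta^2+D_n,$$
where $D_n$ is as in Lemma 3 with $\lambda=c_1/4$. For $W=C(1+G)$ we can take $M_0\le C(1+M)$. So Lemma 3(i) gives (i), and Lemma 3(ii) with Markov's inequality gives the first claim of (iii).

For every $\beta$ we have $cn\Delta(\beta)\le U_n+S_n(\beta)$. Integrating against $\Pi_n$ and using $\mathbf E_{\Pi_n}S_n\le n\,\mathrm{IC}_{n,\eta}$ gives the first claim of (ii). Since $S_n\ge-\sum_iG_i$, Lemma 5 applies to convex losses and gives (1). It also gives $\Pi_n(S_n>2(d+\kappa+t)/\eta)\le e^{-t}$, which completes (iii). Lemma 5 holds for each sample and each $\eta$, so $\eta$ may depend on the data. ∎

*Least squares.* Suppose only that $\operatorname{Var}(Y\mid X)\le\sigma^2$. Let $\hat\xi$ be the projection of $(\xi_i)_{i\le n}$ onto the column space of the design matrix. Then
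$$S_n=\tfrac12\sum_iu_i^2-\sum_i\xi_iu_i\ge\tfrac14\sum_im(u_i)-|\hat\xi|^2,\qquad\mathbf E|\hat\xi|^2\le\sigma^2d+n\delta^2 .$$
Lemma 3 with $\psi_z=m$ gives $\mathbf E\sup_v\{n\Delta/2-\sum_im(u_i)\}\le Cd$. So (i) holds with $c=1/8$ and right side $(C+\sigma^2)d+n\delta^2$, and (ii) follows as above.

### C.4 Proof of Theorem 3

Let $\Sigma=\mathbf EXX^\top$. If $\delta=0$, then (8) shows that $R(\beta)$ is comparable to $v^\top\Sigma v$. In the canonical case, (8) and $\mathbf E\xi u\le0$ give $R(\beta)\ge c\,v^\top\Sigma v$. In both cases $L_\beta$ is $W$-Lipschitz in $u$, with $W=C(1+|Y|)$.

Put $U_\pm=\sup_\beta\{\pm(S_n-nR)-nR/2\}$. By (4), with $\Sigma^{-1}$ denoting the pseudo-inverse,
$$\mathbf EU_\pm\le2\,\mathbf E\sup_v\Big\{\Big\langle v,\sum_i\epsilon_iW_iX_i\Big\rangle-\frac{cn}4v^\top\Sigma v\Big\}=\frac2c\,\mathbf E\big[W^2X^\top\Sigma^{-1}X\big]\le C(1+\sigma^2)d .$$
By definition, $nR/2-U_-\le S_n\le3nR/2+U_+$. So it remains to bound $\mathbf E_{\Pi_n}S_n$.

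In the canonical case the loss is convex, and Lemma 5 applies directly. If $\delta=0$, choose a constant $j$ such that $R(\beta_j)\le R(\beta)/6$ for all $\beta$. Then
$$S_n(\beta_j)\le nR(\beta)/4+U_+\le S_n(\beta)/2+U_-/2+U_+ .$$
Lemma 5 gives $\mathbf E_{\Pi_n}S_n\le2j(d+\kappa)/\eta+U_-+2U_+$, which finishes the proof. ∎

## D PROOF OF THEOREM 4

Let $\Lambda(t)=1/(1+e^{-t})$.

### D.1 A Localized Shtarkov Sum

**Lemma 6.** *Fix $x_1,\dots,x_n\in\mathbb R^d$ and put $u_i=\langle v,x_i\rangle$. Let $a_i:\mathbb R\to\mathbb R$ be quasi-convex, with $|a_i'|,|a_i''|\le1$. For $0<\lambda\le1$,*
$$\sum_{y\in\{\pm1\}^n}\sup_v\prod_i\Lambda\big(y_ia_i(u_i)\big)\,e^{-\lambda m(u_i)}\le e^\Gamma,\qquad\Gamma:=d\Big(1+\frac32\log\frac{28}\lambda\Big).$$

*Proof.* Apply Lemma 1 with $\nu=\lambda\sum_i\delta_{x_i}$, and let $\gamma=\lambda/28$. As in Lemma 2, use (5), condition on $A$, and split the supremum according to $J=\{i:\tau(x_i)>1\}$. The sum over $y$ then factorizes.

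For independent logistic variables $\zeta_i$, the product over $J$ equals
$$P_\zeta\big(\text{for all }i\in J:\ y_i=1\iff a_i(u_i)>\zeta_i\big).$$
So the sum of its suprema is at most the expected number of patterns $(\mathbf 1\{a_i(u_i)>\zeta_i\})_{i\in J}$. Each set $\{a_i\le\zeta_i\}$ is a closed interval, so a pattern is determined by at most $2|J|$ strict affine inequalities. By (3), this factor is at most $\gamma^{-d}e^{2\gamma|J|}$.

For $i\notin J$, apply (2) with $\phi_i=\log\Lambda(y_ia_i)$ and $k_i=2$. Since $\sum_{y=\pm1}\Lambda(ya)=1$, this factor is at most $\gamma^{-d/2}\exp(\gamma\sum_{i\notin J}\tau(x_i))$.

The product of the two factors is at most $\gamma^{-3d/2}\exp(\frac1{14}\int w\,d\nu)$. Now apply (6) and let $\varepsilon\downarrow0$. ∎

### D.2 The Upper Bound

For a covariate with true log-odds $t^\circ$, let
$$h(u)=1-\sum_{y=\pm1}\sqrt{\Lambda(yt^\circ)\,\Lambda(y(t^\circ+u))}\in[0,1],$$
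so that $H=\mathbf Eh(u)$. Write $h_i$ for its value at observation $i$.

The function $h$ is quasi-convex. Differentiation gives $|(\sqrt\Lambda)'|,|(\sqrt\Lambda)''|\le\sqrt\Lambda$, so $|h'|,|h''|\le1$. Moreover,
$$h(u)\ge c_0e^{-|t^\circ|}m(u)\tag{10}$$
for a universal $c_0\in(0,1]$. To see this, assume by symmetry that $t^\circ\le0$. Then $h(u)\ge\frac12(\sqrt{\Lambda(t^\circ+u)}-\sqrt{\Lambda(t^\circ)})^2$, and $(\sqrt\Lambda)'\ge ce^{t^\circ/2}$ on $[t^\circ-1,t^\circ+1]$.

Take $\lambda=\max\{d/n,\ c_0e^{-B}/8\}$. Then $\Gamma\le CdB_n$ and
$$\lambda\sum_im(u_i)\le\frac18\sum_ih_i+d.\tag{11}$$

*In the sample.* Let $U'=\sup_v\{-S_n-\lambda\sum_im(u_i)\}$. The model is well specified, so Lemma 6 with $a_i(u)=t_i^\circ+u$ gives $\mathbf E[e^{U'}\mid X_1,\dots,X_n]\le e^\Gamma$.

The geometric mean of the Bernoulli distributions with log-odds $t^\circ$ and $t^\circ+u$ is $1-h(u)$ times the one with log-odds $t^\circ+u/2$. Hence
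$$\sum_ih_i\le-\sum_i\log(1-h_i)=\tfrac12S_n(\beta)-S_n(\beta^\circ+v/2)\le\tfrac12S_n(\beta)+U'+\lambda\sum_im(u_i).$$
By (11),
$$\tfrac78\sum_ih_i\le\tfrac12S_n(\beta)+U'+d.\tag{12}$$
In particular $-S_n\le2(U'+d)$, which is the likelihood-ratio bound stated after Theorem 4.

*Out of the sample.* Let $U''=\sup_v\{nH-3\sum_ih_i\}$, and let $h_i'$ come from an independent copy of the sample. Symmetrizing the identity $h_i'-3h_i=2(h_i'-h_i)-(h_i'+h_i)$ gives
$$\mathbf EU''\le8\,\mathbf E\sup_v\sum_i\big(\tfrac12\epsilon_ih_i-\tfrac14h_i\big).$$
For $0\le h\le1$ we have $\log(2\Lambda(\epsilon h))=\epsilon h/2-\log\cosh(h/2)\ge\epsilon h/2-h/8$. By (11), the last supremum is therefore at most
$$d+\sup_v\sum_i\big(\log(2\Lambda(\epsilon_ih_i))-\lambda m(u_i)\big).$$
Apply Lemma 6, taking for $a_i$ the function $h$ at $X_i$. With Jensen's inequality this gives $\mathbf EU''\le8(\Gamma+d)$.

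Combining this with (12), we get $nH(\beta)\le\frac{12}7S_n(\beta)+\frac{24}7(U'+d)+U''$ for all $\beta$. Integrating against $\Pi_n$ and applying Lemma 5 proves (i). ∎

### D.3 The Lower Bound

Replace $B$ by $B_n$, so that $1\le B\le\log(n/d)$. Let $k=\lfloor d/3\rfloor$ and $a^2=k/(100nB)$, and let $K$ be a large number chosen below.

*The model.* Split the coordinates into $k$ blocks of size three. Any leftover coordinates range over $[0,1]$ and are zero in $X$. In each block, the target is $(B/(K-1),0,0)$, and $v=\beta-\beta^\circ$ ranges over the truncated cone
$$\mathcal C=\{(z,w)\in\mathbb R\times\mathbb R^2:\ |w|\le z\le B\}.$$
The prior is uniform.

*The design.* Each covariate vector is supported on a single block. For each block there are two types.

- With probability $1/(2k)$ it is *regular* and equals $(a,0,0)$. Its true log-odds $t^\circ$ lie in $[0,1]$ for large $K$.
- With probability $e^B/n$ it is *rare* and equals $(1-K,K\omega)$, with $\omega$ uniform on the unit circle. Its true log-odds are $-B$.

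These probabilities sum to at most $1/2+1/3$, and otherwise $X=0$. The posterior is a product over the blocks.

Fix a block, let $N$ be its number of regular observations, and consider four events.

1. Exactly one rare observation has $Y=1$. Each observation is rare with $Y=1$ with a probability in $[1/(2n),1/n]$, so this event has probability at least $1/(2e)$.
2. Any two rare observations satisfy $K(1-\langle\omega,\omega'\rangle)\ge1$. This fails with probability at most $0.01$ if $K$ is large.
3. $a\,\big|\sum_{\text{regular}}(Y_i-\Lambda(t^\circ))\big|\le1/4$. By Chebyshev's inequality, this fails with probability at most $2a^2n/k\le0.02$.
4. $Na^2B\le1$. By Markov's inequality, this fails with probability at most $0.005$.

All four hold together with probability at least $1/8$. On this event, let $\omega_1$ be the direction of the rare observation with $Y=1$. We differentiate the log-likelihood in the direction $(1,\omega_1)$, at any point of $\mathcal C$.

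- The log-odds of that observation increase at unit speed, and are at most $-B+z\le0$. It contributes at least $1/2$.
- By event 2, the log-odds of the other rare observations do not increase. They have $Y=0$, so they contribute at least $0$.
- By events 3 and 4, the regular observations contribute at least $-1/4-Na^2B/4\ge-1/2$.

So the likelihood is nondecreasing in this direction. Translation by $\frac B2(1,\omega_1)$ preserves volume and maps $\mathcal C\cap\{z<B/2\}$ into $\mathcal C\cap\{z\ge B/2\}$. Hence $\Pi_n(z\ge B/2)\ge1/2$ for every $\eta>0$.

Finally, $aB\le1$, so (10) applied to the regular covariates gives $H(\beta)\ge\frac ck\sum_{j\le k}a^2z_j^2$, where $z_j$ is the coordinate $z$ of block $j$. Therefore
$$\mathbf E\,\mathbf E_{\Pi_n}H\ge c\,a^2B^2\ge c'\,dB/n .\qquad∎$$
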